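\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of the limit theorems \\ for the site frequency spectrum of an \\ exponentially growing population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The site frequency spectrum (SFS) counts the mutations in a population by their number of carriers. Gunnarsson, Leder and Zhang proved that the rescaled SFS of neutral mutations in a supercritical Galton-Watson process converges almost surely, both at large times and at large population sizes. We give a short, elementary proof of their theorem. The SFS is superadditive over subtrees, which turns its mean into an almost sure lower bound. The same bound for the complementary set of frequencies is the matching upper bound. The argument also reduces their third moment assumption to a finite mean.
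\\

\noindent {\bf Keywords:} Site frequency spectrum; Branching processes; Superadditivity; Strong law of large numbers.\\

\noindent {\bf MSC2020 Classification:} 60J80, 60J85, 60F15, 92D25.
\end{abstract}

\section{Introduction}

The site frequency spectrum (SFS) sorts the mutations in a population according to how many individuals carry them. Much of the interest in the SFS of a growing population comes from cancer genomics, where it is used to ask whether a tumor has evolved neutrally \cite{williams}. For a supercritical birth-death process, the mean spectrum was studied by Durrett \cite{durrett} and by Gunnarsson, Leder and Foo \cite{GLF}. Laws of large numbers for samples were obtained with coalescent methods by Lambert \cite{lambert} and by Schweinsberg and Shuai \cite{SS}.

Gunnarsson, Leder and Zhang \cite{GLZ} treated the whole population and a general offspring distribution with finite third moment. Let $S_j(t)$ be the number of mutations with $j$ carriers at time $t$, let $\lambda$ be the growth rate, and let $\tau_N$ be the time at which the population reaches size $N$. Their main theorem gives the almost sure limits of $e^{-\lambda t}S_j(t)$ (fixed-time result) and $N^{-1}S_j(\tau_N)$ (fixed-size result). Their proof expresses $S_j$ through the successive entrances of clones into size $j$ and their exits from it. It then estimates the covariances of nested clones on a fine time grid, and concludes with an argument of Harris \cite{harris}. Ahmed, Foo, Gunnarsson and Leder \cite{AFGL} recently followed the same plan for driver mutations.

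In this work, we prove the theorem of \cite{GLZ} without following individual clones or computing any covariance. The idea is to discard all mutations older than a fixed age. What remains is a sum of independent copies of the SFS, one for each individual alive at an earlier time. The law of large numbers for this sum bounds the SFS from below. The bound holds for every set of frequencies, provided that lost mutations are assigned frequency zero. The bounds for a set and for its complement add up to the limit for the total number of mutations, so both are sharp. In particular, the discarded mutations never have to be estimated.

Section \ref{sec:model} sets up the model. Section \ref{sec:results} states the results and identifies the earlier ideas on which we draw. Section \ref{sec:main} proves the main theorem, apart from two short calculations. These are given in Section \ref{sec:proofs}, together with the extension to offspring distributions that only have a finite mean.

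\section{Model} \label{sec:model}

\subsection{Branching process with neutral mutations}

The population starts from one individual. Individuals live for independent exponential times with rate $a>0$, and at death each is independently replaced by $k$ offspring with probability $u_k$, $k \in \N := \{0,1,2,\ldots\}$. We always assume that
\[
1 < m := \sum_{k \geq 0} k u_k < \infty,
\]
and we set $\lambda := a(m-1)$. Given the family tree, mutations fall on the lifetimes of the individuals as independent Poisson processes with rate $\nu>0$. Every mutation is new, and it is passed on to all descendants of the individual who acquires it.

Let $\cZ(t)$ be the set of individuals alive at time $t$, and write $Z(t) := |\cZ(t)|$ and $p_j(t) := P(Z(t)=j)$. All processes are taken to be right-continuous. We also put
\[
\Omega_\infty := \{Z(t)>0 \text{ for all } t\}, \qquad q := P(\Omega_\infty)>0,
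\]
and $\tau_N := \inf\{t \geq 0 : Z(t) \geq N\}$.

\subsection{Asymptotic behavior}

We use the following textbook facts \cite[Chapter III]{AN}. Almost surely, only finitely many deaths occur in any bounded time interval. The mean population size is $E[Z(t)] = e^{\lambda t}$, and $e^{-\lambda t}Z(t)$ is a nonnegative martingale, so that
\begin{align} \label{eq:Y}
Y := \lim_{t \to \infty} e^{-\lambda t} Z(t)
\end{align}
exists and is finite almost surely. If in addition
\begin{align} \label{eq:xlogx}
\sum_{k \geq 1} u_k \, k \log k < \infty,
\end{align}
then $E[Y]=1$ and $Y>0$ almost surely on $\Omega_\infty$ \cite[Section III.7, Theorem 2]{AN}. Condition \eqref{eq:xlogx} is weaker than the finite third moment assumed in \cite{GLZ}.

\subsection{Site frequency spectrum}

For $A \subseteq \N$, let $S_A(t)$ be the number of mutations that have arisen by time $t$ and whose number of living carriers at time $t$ lies in $A$. The SFS is the sequence $S_j(t) := S_{\{j\}}(t)$, $j \geq 1$. We allow $0 \in A$, in which case $S_A(t)$ includes the mutations that have been lost. The paths of $S_A$ are right-continuous step functions.

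Let $M_+(t)$ be the number of all mutations that have arisen by time $t$, and define
\[
w_A := \int_0^\infty e^{-\lambda s} P(Z(s) \in A)\, ds.
\]
With $A^c := \N \setminus A$, we have
\begin{align} \label{eq:complement}
S_A(t) + S_{A^c}(t) = M_+(t), \qquad w_A + w_{A^c} = 1/\lambda.
\end{align}

\section{Results} \label{sec:results}

\subsection{Fixed-time and fixed-size limits}

We state the main theorem for an arbitrary set of frequencies, since this is the form in which we prove it.

\begin{theorem} \label{thm:main}
Assume \eqref{eq:xlogx}, and let $A \subseteq \N$.
\begin{enumerate}[(1)]
\item Almost surely on $\Omega_\infty$,
\begin{align} \label{eq:fixedtime}
\lim_{t \to \infty} e^{-\lambda t} S_A(t) = \nu Y w_A.
\end{align}
In particular, if $r_N := (1/\lambda)\log(qN)$ and $X := qY$, then $E[X \mid \Omega_\infty]=1$ and, almost surely on $\Omega_\infty$,
\begin{align} \label{eq:fixedtimealt}
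\lim_{N \to \infty} N^{-1} S_A(r_N) = \nu X w_A.
\end{align}
\item Almost surely on $\Omega_\infty$,
\begin{align} \label{eq:fixedsize}
\lim_{N \to \infty} N^{-1} S_A(\tau_N) = \nu w_A.
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
Section \ref{sec:main} and Sections \ref{sec:proofmean}--\ref{sec:prooftotal}.
\end{proof}

For $A=\{j\}$, we have $w_A = \int_0^\infty e^{-\lambda s}p_j(s)\,ds$, and we recover Theorem 1 of \cite{GLZ} in full. For $A = \{1,2,\ldots\}$, we recover Proposition 2 of \cite{GLZ}, which concerns the total number of mutations present in the population.

The proof of \eqref{eq:fixedtime} does not use \eqref{eq:xlogx}, but without this condition the limit $Y$ degenerates to zero. The next result, which is not needed for Theorem \ref{thm:main}, gives nondegenerate limits in all cases.

\begin{theorem} \label{thm:finitemean}
Assume only that $1<m<\infty$, and let $A \subseteq \N$. Almost surely on $\Omega_\infty$,
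\[
\lim_{t \to \infty} \frac{S_A(t)}{Z(t)} = \lim_{N \to \infty} \frac{S_A(\tau_N)}{N} = \nu w_A.
\]
\end{theorem}

\begin{proof}
Section \ref{sec:prooffinitemean}.
\end{proof}

\subsection{Connection to previous results}

Our contribution is the proof rather than the limits. Besides being treated in \cite{GLZ}, the SFS falls within Nerman's theory of general branching processes counted with random characteristics \cite{nerman}: one scores each individual by the number of mutations that arose in it and now have $j$ carriers. That theory includes ratio limits without condition \eqref{eq:xlogx}. Appealing to it moves the work into Nerman's proofs, which involve renewal theory, a martingale built from the coming generation, and estimates for the contribution of old individuals. None of these is needed below. For the related allele frequency spectrum of a splitting tree, Champagnat and Henry \cite{CH} avoided the general theory in a different way, by computing higher moments.

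The devices that we use are classical. A law of large numbers over the individuals alive at lattice times appears in Athreya and Kaplan \cite{AK}, Kurtz, Lyons, Pemantle and Peres \cite{KLPP}, and Georgii and Baake \cite{GB}. The method of proving only a lower bound between lattice times, and then passing to complements, comes from Asmussen and Hering \cite{AH}. Ahmed, Foo and Leder \cite{AFL} split the driver SFS over subtrees to prove a central limit theorem, and the mean formula in Lemma \ref{lem:mean} is known for birth-death processes \cite{GLF}. What we add is the observation that, once lost mutations are counted, superadditivity allows these devices to be applied directly to the SFS, with no remainder term to control.

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

We first show that $S_A$ is superadditive and deduce a lower bound in terms of its mean. The fixed-time and fixed-size results then take a few lines each. Condition \eqref{eq:xlogx} is not used until after \eqref{eq:fixedtime} has been proved.

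\subsection{Superadditivity of $S_A(t)$}

Let $\cF_s$ be the history of the family tree and the mutations up to time $s$. For $v \in \cZ(s)$, consider the subtree formed by the remaining life of $v$ and by its descendants, together with the mutations that fall on it after time $s$. Given $\cF_s$, these $Z(s)$ subtrees are independent copies of the whole model, by the branching property. A superscript $v,s$ indicates that a quantity is computed in the subtree of $v$, with time measured from $s$.

A mutation that arises after time $s$ falls on exactly one of these subtrees, and all of its carriers belong to that subtree. Leaving out the earlier mutations therefore gives
\begin{align} \label{eq:super}
S_A(s+r) \geq \sum_{v \in \cZ(s)} S_A^{v,s}(r), \qquad s,r \geq 0.
\end{align}

\subsection{Lower bound for $S_A(t)$}

The following analogue of Fekete's lemma is the main step.

\begin{proposition} \label{prop:lower}
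For every $A \subseteq \N$ and $T \geq 0$, almost surely,
\[
\liminf_{t \to \infty} e^{-\lambda t} S_A(t) \geq Y e^{-\lambda T} E[S_A(T)].
\]
\end{proposition}

\begin{proof}
Fix $\delta>0$, and define
\[
\xi_\delta := \min\Big\{ \delta^{-1},\ \min_{T \leq r \leq T+\delta} S_A(r) \Big\}, \qquad \mu_\delta := E[\xi_\delta], \qquad \Sigma_n := \sum_{v \in \cZ(n\delta)} \xi_\delta^{v,n\delta}.
\]
By \eqref{eq:super} with $s=n\delta$,
\begin{align} \label{eq:window}
S_A(t) \geq \Sigma_n \quad \text{whenever} \quad n\delta+T \leq t \leq n\delta+T+\delta.
\end{align}
Given $\cF_{n\delta}$, the variable $\Sigma_n$ is a sum of $Z(n\delta)$ independent copies of $\xi_\delta \in [0,\delta^{-1}]$. Hence
\[
E\big[(\Sigma_n - \mu_\delta Z(n\delta))^2\big] = E[Z(n\delta)] \operatorname{Var}(\xi_\delta) \leq \delta^{-2} e^{\lambda n \delta}.
\]
The series $\sum_n e^{-3\lambda n\delta/2}(\Sigma_n - \mu_\delta Z(n\delta))^2$ thus has finite mean, so its terms tend to zero almost surely. In other words,
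\begin{align} \label{eq:lln}
\Sigma_n = \mu_\delta Z(n\delta) + o\big(e^{3\lambda n\delta/4}\big) \quad \text{almost surely},
\end{align}
and \eqref{eq:Y} gives $e^{-\lambda n\delta}\Sigma_n \to \mu_\delta Y$. The intervals in \eqref{eq:window} cover $[T,\infty)$, so almost surely,
\[
\liminf_{t \to \infty} e^{-\lambda t} S_A(t) \geq \lim_{n \to \infty} e^{-\lambda(n\delta+T+\delta)} \Sigma_n = Y e^{-\lambda(T+\delta)} \mu_\delta.
\]
Now let $\delta \downarrow 0$ along a sequence. By right-continuity, $\xi_\delta \uparrow S_A(T)$, and so $\mu_\delta \uparrow E[S_A(T)]$ by monotone convergence.
\end{proof}

\subsection{Proof of the fixed-time result \eqref{eq:fixedtime}} \label{sec:fixedtime}

We need the mean of $S_A(T)$ and the growth of $M_+(t)$. Let $L(t) := \int_0^t Z(s)\,ds$ be the total length of the family tree up to time $t$.

\begin{lemma} \label{lem:mean}
For every $A \subseteq \N$, $\lim_{T \to \infty} e^{-\lambda T}E[S_A(T)] = \nu w_A$.
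\end{lemma}

\begin{proof}
Section \ref{sec:proofmean}.
\end{proof}

\begin{lemma} \label{lem:total}
Almost surely on $\Omega_\infty$, $M_+(t)/L(t) \to \nu$ and $e^{-\lambda t}M_+(t) \to \nu Y/\lambda$ as $t \to \infty$.
\end{lemma}

\begin{proof}
Section \ref{sec:prooftotal}.
\end{proof}

Letting $T \to \infty$ through the integers in Proposition \ref{prop:lower}, and using Lemma \ref{lem:mean}, we obtain
\[
\liminf_{t \to \infty} e^{-\lambda t} S_A(t) \geq \nu Y w_A \quad \text{almost surely}.
\]
The same bound holds with $A^c$ in place of $A$. By \eqref{eq:complement} and Lemma \ref{lem:total}, almost surely on $\Omega_\infty$,
\begin{align*}
\limsup_{t \to \infty} e^{-\lambda t} S_A(t) &= \frac{\nu Y}{\lambda} - \liminf_{t \to \infty} e^{-\lambda t} S_{A^c}(t) \\
&\leq \frac{\nu Y}{\lambda} - \nu Y w_{A^c} = \nu Y w_A.
\end{align*}
This proves \eqref{eq:fixedtime}. Since $e^{\lambda r_N} = qN$, taking $t=r_N$ gives \eqref{eq:fixedtimealt}. Finally, $Y$ vanishes outside $\Omega_\infty$, so $E[X \mid \Omega_\infty] = E[Y] = 1$ under \eqref{eq:xlogx}.

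\subsection{Proof of the fixed-size result \eqref{eq:fixedsize}}

We work almost surely on $\Omega_\infty$, where $Y>0$. Then $Z(t) \to \infty$, so each $\tau_N$ is finite, and $\tau_N \to \infty$ because $Z$ is bounded on bounded intervals. For $N \geq 2$,
\begin{align} \label{eq:sandwich}
Z(\tau_N-) < N \leq Z(\tau_N).
\end{align}
After multiplication by $e^{-\lambda \tau_N}$, both outer terms tend to $Y$ by \eqref{eq:Y}. Hence $Ne^{-\lambda\tau_N} \to Y$, and \eqref{eq:fixedtime} yields
\[
\frac{S_A(\tau_N)}{N} = \frac{e^{-\lambda \tau_N}S_A(\tau_N)}{N e^{-\lambda \tau_N}} \to \frac{\nu Y w_A}{Y} = \nu w_A. \tag*{$\square$}
\]

\section{Proofs} \label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:mean}} \label{sec:proofmean}

\begin{proof}
A mutation acquired by $v$ at time $s \leq T$ has $Z^{v,s}(T-s)$ carriers at time $T$. Given the family tree, mutations fall on each lifetime at rate $\nu$. Conditioning first on the tree, and then using Tonelli's theorem and the branching property, we get
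\begin{align*}
E[S_A(T)] &= \nu\, E\bigg[\int_0^T \sum_{v \in \cZ(s)} 1_{\{Z^{v,s}(T-s) \in A\}}\, ds\bigg] \\
&= \nu \int_0^T e^{\lambda s} P(Z(T-s) \in A)\, ds.
\end{align*}
Therefore $e^{-\lambda T}E[S_A(T)] = \nu\int_0^T e^{-\lambda s}P(Z(s) \in A)\,ds \to \nu w_A$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:total}} \label{sec:prooftotal}

\begin{proof}
Given the family tree, $M_+$ is a Poisson process with intensity $\nu Z(s)\,ds$, that is, a Poisson process of rate $\nu$ run on the clock $L$. On $\Omega_\infty$ we have $L(t) \geq t$, so the strong law for the Poisson process gives $M_+(t)/L(t) \to \nu$. The path $s \mapsto e^{-\lambda s}Z(s)$ is bounded and tends to $Y$, so by dominated convergence,
\[
e^{-\lambda t}L(t) = \int_0^t e^{-\lambda r} \cdot e^{-\lambda(t-r)}Z(t-r)\,dr \to Y/\lambda. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:finitemean}} \label{sec:prooffinitemean}

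\begin{proof}
We repeat the argument of Section \ref{sec:main} with $L(t)$ in place of $e^{\lambda t}$. All limits below hold almost surely on $\Omega_\infty$.

Let $W$ be a compound Poisson process with rate $a$, whose jumps equal $k-1$ with probability $u_k$. Run $1+W$ at a speed equal to its current value, so that it stops on reaching zero. The resulting Markov chain moves from $z$ to $z+k-1$ at rate $azu_k$, and hence has the law of $Z$. We may therefore write $Z(t) = 1+W(L(t))$, which is the standard random time change \cite[Chapter 6]{EK}. The strong law of large numbers gives $W(x)/x \to a(m-1) = \lambda$ as $x \to \infty$. Since $L(t) \geq t$, it follows that
\begin{align} \label{eq:ZL}
Z(t)/L(t) \to \lambda.
\end{align}
For $t>0$, the ratio $Z/L$ is the right derivative of $\log L$. Integrating \eqref{eq:ZL} shows that
\begin{align} \label{eq:Lgrowth}
t^{-1}\log L(t) \to \lambda, \qquad L(t+r)/L(t) \to e^{\lambda r} \quad \text{for each } r \geq 0.
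\end{align}

By the first limit in \eqref{eq:Lgrowth}, the error term in \eqref{eq:lln} is $o(L(n\delta))$, so $\Sigma_n/L(n\delta) \to \lambda\mu_\delta$. As $L$ is increasing, \eqref{eq:window} and the second limit in \eqref{eq:Lgrowth} give
\[
\liminf_{t \to \infty} \frac{S_A(t)}{L(t)} \geq \lim_{n \to \infty} \frac{\Sigma_n}{L(n\delta+T+\delta)} = \lambda e^{-\lambda(T+\delta)}\mu_\delta.
\]
Letting $\delta \downarrow 0$ and then $T \to \infty$ along sequences, we find that the left-hand side is at least $\lambda\nu w_A$. The bounds for $A$ and $A^c$ add up to $\nu$, which is the limit of $M_+(t)/L(t)$ by Lemma \ref{lem:total}. As in Section \ref{sec:fixedtime}, this forces $S_A(t)/L(t) \to \lambda\nu w_A$. Dividing by \eqref{eq:ZL} gives $S_A(t)/Z(t) \to \nu w_A$.

Finally, \eqref{eq:ZL} implies that $Z(t) \to \infty$, so the times $\tau_N$ are finite and tend to infinity. Divide \eqref{eq:sandwich} by $L(\tau_N)$. Since $L$ is continuous, \eqref{eq:ZL} shows that $N/L(\tau_N) \to \lambda$, and therefore $S_A(\tau_N)/N \to \nu w_A$.
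\end{proof}

\end{document}
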